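# Exact Closed String Amplitudes on a Decaying Brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disk correlators of closed strings on a decaying D-brane in bosonic string theory are known as power series in $e^{x^0}$ whose coefficients are $U(N)$ matrix integrals. We sum this series for any number of closed strings at arbitrary real energies, show that the sum decays at late times, and carry out the time integral. For two closed strings the answer is a Fredholm determinant on the geodesic joining the vertex operators. We give convergent expansions of it in the closed and open string channels, and so obtain the integrated amplitude as an explicit meromorphic function. The exotic poles of the large $N$ approximation are absent. In their place are towers of open string poles, whose leading residues factorize on the known bulk-boundary amplitude. We also show that the asymmetry under exchange of the two strings, noticed in earlier work, survives in the exact amplitude and resides in a single coupling constant.

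## 1. Introduction

An unstable D-brane with the boundary interaction $\lambda\int dt\,e^{X^0}$ is one of the few time dependent string backgrounds with an exact worldsheet description [2–4]. The emission of a single closed string from it is well understood [5]. To learn how the brane responds to a probe, or how its decay products are correlated, one needs amplitudes with several closed strings. The following is known about them.

1. Balasubramanian, Keski-Vakkuri, Kraus and Naqvi [1] wrote the general correlator as a sum over $N$ of $U(N)$ integrals. They did the sum for one closed and one open string. For two closed strings they identified the terms as Toeplitz determinants, but summed only the large $N$ approximation. This reproduced the naive continuation from integer momenta [4,6], and gave exotic poles in the spatial momentum where open string poles were expected.
2. Jokela, Järvinen and Keski-Vakkuri developed a contour method for such sums [7]. They conjectured that the amplitude for two closed strings is given by a continuation of the Toeplitz determinant to complex $N$, and estimated it at high energy by electrostatics [8,9]. They noticed an asymmetry between the two strings, restricted their final formula to equal energies, and left the asymmetry as an open puzzle.
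3. Liouville methods give the boundary two-point and bulk-boundary functions [4,10]. Recent exact results in timelike Liouville theory concern the disk one-point function [11] and correlators on the sphere [12].

To our knowledge the series of [1] has not been summed at generic energies for two or more closed strings. We do this here.

In Sec. 2 we review the series. In Sec. 3 we sum it for any number of closed strings, with the result (3.11). In Sec. 4 we turn to two closed strings. We find the continuation conjectured in [8], evaluate the integrated amplitude in (4.12), describe its poles and compute the exchange asymmetry. The open channel expansion is proved in Appendices A and B.

Several of our tools come from the theory of Toeplitz determinants. We start from the Geronimo–Case–Borodin–Okounkov identity [13], which was already used in [1]. Basor and Widom [14] turned its matrices into integral operators in which $N$ is a parameter. Tracy and Widom [15] used the multiple integrals of Sec. 3.1 to sum over $N$, at unit fugacity, in a problem arising from the Ising model. For integer $N$ the two-point determinant is a Painlevé VI tau function [16]. Our two channel expansions have the form found for such functions by Gamayun, Iorgov and Lisovyy [17], whose connection problem at generic monodromy was solved in [18]. Our case is not generic, and we derive what we need directly.

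## 2. Review of the matrix model series

### 2.1 Correlators on the disk

We use the conventions of [1], with $\alpha'=1$ and $\lambda>0$, and write $\mathbb N=\{0,1,2,\dots\}$. A closed string of nonzero energy can be put in a gauge where its vertex operator depends on $X^0$ only through $e^{i\omega X^0}$ [5]. For $\ell$ such operators, with real energies $\omega_a$ and positions $z_a$ inside the unit disk, the timelike correlator is [1]

$$
A_\ell=\prod_{a<b}|z_a-z_b|^{-\omega_a\omega_b}\prod_{a,b}|1-z_a\bar z_b|^{-\omega_a\omega_b/2}\int dx^0\,e^{i\Omega x^0}F(x). \tag{2.1}
$$

Here $\Omega=\sum_a\omega_a$, $x=2\pi\lambda e^{x^0}$, and

$$
F(x)=\sum_{N=0}^\infty(-x)^ND_N,\qquad D_N=\int_{U(N)}dU\prod_a|\det(1-z_aU)|^{2i\omega_a},\qquad D_0=1. \tag{2.2}
$$

The series converges for $|x|<1$. The prescription is to continue $F$ along the positive $x$ axis, and to define the early time end of the integral by $\Omega\to\Omega-i0$ [1,7]. All our results are statements about the amplitudes defined in this way.

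It is convenient to set

$$
\alpha_a=-i\omega_a,\qquad \nu=-i\Omega,\qquad \mathcal N(\Omega)=-i\pi\,\frac{(2\pi\lambda)^{-i\Omega}}{\sinh\pi\Omega}. \tag{2.3}
$$

The large $N$ approximation to (2.1) is then

$$
A^{(0)}_\ell=\mathcal N(\Omega)\prod_{a<b}|z_a-z_b|^{-\omega_a\omega_b}\prod_{a,b}|1-z_a\bar z_b|^{\omega_a\omega_b/2}. \tag{2.4}
$$

### 2.2 Two-point amplitudes

Let $G$ be the Barnes function, $G(z+1)=\Gamma(z)G(z)$, and define

$$
I_\nu(\alpha)=\frac{G(1-\alpha)^2\,G(1+\nu)\,G(1+\nu-2\alpha)}{G(1-2\alpha)\,G(1+\nu-\alpha)^2}. \tag{2.5}
$$

Selberg's integral states that $\int_{U(N)}dU\,|\det(1-U)|^{-2\alpha}=I_N(\alpha)$ for ${\rm Re}\,\alpha<\frac12$. The bulk-boundary amplitude of [1], in the form given in [7], is

$$
A_{bb}(\omega_c,\omega_o)=\mathcal N(\omega_c+\omega_o)\,I_{-i(\omega_c+\omega_o)}(-i\omega_o). \tag{2.6}
$$

For two closed string tachyons one puts $z_1=0$ and $z_2=r$. Let $\pm\vec k$ be their spatial momenta along the brane, and set $t=k_1\cdot k_2$ and $s=2(\vec k^2-\omega_2^2)$. Up to a constant and the spatial delta function, the string amplitude is

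$$
\mathbf A_2=\int_0^1dr\,r^{1+t}(1-r^2)^{s/2-2}\int dx^0\,e^{i\Omega x^0}F(x). \tag{2.7}
$$

## 3. Summing the series

### 3.1 The Toeplitz determinant as a moment

The idea is to write $D_N$ as the $N$th moment of a measure, so that (2.2) becomes a geometric series. By Heine's identity, $D_N$ is the Toeplitz determinant of $f=f_+f_-$, where

$$
f_+(\zeta)=\prod_a(1-\bar z_a\zeta)^{-\alpha_a},\qquad f_-(\zeta)=\prod_a(1-z_a/\zeta)^{-\alpha_a}. \tag{3.1}
$$

The logarithms of $f_+$ and $f_-$ are holomorphic for $|\zeta|\le1$ and $|\zeta|\ge1$, and vanish at $0$ and $\infty$ respectively. For such a symbol the identity of [13] holds for all $N\ge0$:

$$
D_N=Z\det(1-BC),\qquad B_{jk}=(f_-/f_+)_{N+1+j+k},\qquad C_{jk}=(f_+/f_-)_{-N-1-j-k}. \tag{3.2}
$$

Here $j,k\in\mathbb N$, subscripts on functions denote Fourier coefficients, and

$$
Z=\exp\sum_{k\ge1}k(\ln f)_k(\ln f)_{-k}=\prod_{a,b}|1-z_a\bar z_b|^{\omega_a\omega_b}.
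$$

The entries of $C$ are contour integrals,

$$
C_{jk}=\oint\frac{du}{2\pi i}\,u^{N+j+k}g(u),\qquad g(u)=\prod_a(1-z_a/u)^{\alpha_a}(1-\bar z_au)^{-\alpha_a}. \tag{3.3}
$$

Inside the disk, $g$ is holomorphic away from the segments $[0,z_a]$. It is bounded because the $\alpha_a$ are imaginary. We can therefore shrink the contour onto the union of the segments, oriented outward, and get $C_{jk}=\int u^{N+j+k}d\mu(u)$ with

$$
d\mu(u)=\big[g(u_{\rm right})-g(u_{\rm left})\big]\frac{du}{2\pi i}. \tag{3.4}
$$

This measure has a bounded density. In the same way $B_{jk}=\int v^{N+j+k}d\tilde\mu(v)$, where $\tilde\mu$ is obtained by exchanging $z_a$ and $\bar z_a$.

For a function $\varphi$ of one variable, define

$$
\langle\!\langle\varphi(Y)\rangle\!\rangle=\sum_{m=0}^\infty\frac{(-1)^m}{(m!)^2}\int\prod_{i=1}^md\mu(u_i)\,d\tilde\mu(v_i)\left[\det\frac1{1-u_iv_j}\right]^2\varphi(Y),\qquad Y=\prod_{i=1}^mu_iv_i. \tag{3.5}
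$$

The $m=0$ term is $\varphi(1)$. We claim that

$$
D_N=Z\,\langle\!\langle Y^N\rangle\!\rangle. \tag{3.6}
$$

To see this, expand $\det(1-BC)=\sum_m(-1)^m\sum_{J,K}\det B_{JK}\det C_{KJ}$, where $J$ and $K$ run over $m$-element subsets of $\mathbb N$. By Andréief's identity,

$$
\det C_{KJ}=\frac1{m!}\int\prod_iu_i^Nd\mu(u_i)\,\det(u_i^{k})_{k\in K}\,\det(u_i^{j})_{j\in J},
$$

and similarly for $B$. The sums over $J$ and $K$ each produce $\det[1/(1-u_iv_j)]$ by the Cauchy–Binet formula. This gives (3.6), as in [15].

Let $r_0=\max_a|z_a|$. Hadamard's inequality bounds the squared determinant in (3.5) by $m^m(1-r_0^2)^{-2m}$. Also $|u|^{-\kappa}$ is integrable against $|d\mu|$ and $|d\tilde\mu|$ for $0\le\kappa<1$. Hence, with absolute values taken inside the integral,

$$
\big|\,m\text{th term of }\langle\!\langle|Y|^{-\kappa}\rangle\!\rangle\,\big|\le \frac{C_\kappa^{\,m}}{m!}. \tag{3.7}
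$$

### 3.2 Late times and the zero mode integral

For $|x|<1$, (3.6) and (3.7) allow us to sum over $N$:

$$
F(x)=Z\,\Big\langle\!\!\Big\langle\frac1{1+xY}\Big\rangle\!\!\Big\rangle. \tag{3.8}
$$

To continue this to all $x>0$ we must keep $Y$ away from the negative axis.

Let $\theta_a=\arg z_a$ for $z_a\neq0$. In the $m$th term, $|Y|\le r_0^{2m}$, and $\arg Y$ takes one of at most $\ell^{2m}$ values $\sum_{i=1}^m(\theta_{a_i}-\theta_{b_i})$. Let $\delta_m$ be the least distance of these values from $\pi$, modulo $2\pi$. We call a configuration *regular* if $\delta_m\ge c^{m+1}$ for some $c>0$ and all $m$.

Configurations lying on one radius are regular, since they have $\delta_m=\pi$. So is almost every configuration. Indeed, a nonzero integer combination of the $\theta_a$ is uniformly distributed modulo $2\pi$. The angles with $\delta_m<(2\ell^2)^{-m}$ therefore have normalized measure at most $2^{-m}$, and those with $\delta_m=0$ have measure zero. The Borel–Cantelli lemma gives the claim.

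Fix a regular configuration and $R>0$. On a thin complex neighborhood of $[0,R]$, all but finitely many terms of (3.8) have $|xY|\le\frac12$, and these converge uniformly by (3.7). The remaining terms are holomorphic there because $\delta_m>0$. So (3.8) is the analytic continuation of $F$ to all real times.

For $x>0$ and $0\le\kappa<1$ we have

$$
|1+xY|\ \ge\ (1+x|Y|)\sin\frac{\delta_m}2\ \ge\ (x|Y|)^\kappa\sin\frac{\delta_m}2. \tag{3.9}
$$

The factor $1/\sin(\delta_m/2)$ grows at most exponentially in $m$, so it is beaten by the $1/m!$ in (3.7). It follows that

$$
F=O(e^{-\kappa x^0})\quad\text{as }x^0\to\infty,\quad\text{for every }\kappa<1. \tag{3.10}
$$

The same bounds let us integrate term by term. For $-1<{\rm Re}\,\nu<0$,

$$
\int dx^0\,\frac{e^{-\nu x^0}}{1+xY}=-\frac{\pi\,(2\pi\lambda)^\nu}{\sin\pi\nu}\,Y^\nu,\qquad|\arg Y|<\pi.
$$

Now let $\nu\to-i\Omega$. For every $\ell$, all real energies and every regular configuration, we obtain

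$$
\boxed{\,A_\ell=A_\ell^{(0)}\,\langle\!\langle Y^{-i\Omega}\rangle\!\rangle\,} \tag{3.11}
$$

with the principal branch of the power. At $\Omega=0$ the pole of $\mathcal N$ carries the $i0$ prescription.

The series converges faster than any geometric series, and its first term is the large $N$ approximation. It is locally bounded in the $z_a$, so the null set of irregular configurations does not affect the integral over positions.

## 4. The bulk-bulk amplitude

### 4.1 A determinant on the geodesic

Take $z_1=0$ and $z_2=r$, which is always regular, and write $q=r^2$ and $\alpha=\alpha_2$. Then $Z=(1-q)^{-\alpha^2}$ and

$$
d\mu(u)=d\tilde\mu(u)=-\frac{\sin\pi\alpha}\pi\,u^{-\alpha}\Big(\frac{r-u}{1-ru}\Big)^{\alpha}du,\qquad0<u<r. \tag{4.1}
$$

We define $D_\nu=Z\langle\!\langle Y^\nu\rangle\!\rangle$, regarding $\alpha$ and $\nu$ as independent, with $\alpha_1=\nu-\alpha$.

It will be useful to allow complex values in the domain

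$$
|{\rm Re}\,\alpha|<\tfrac12,\qquad{\rm Re}\,\nu\ge0,
$$

which contains all real energies. The endpoint singularities of (4.1) are integrable there, so (3.6) remains true. Since $0<Y\le1$, the function $D_\nu$ is holomorphic and is bounded in $\nu$, locally uniformly in $\alpha$. By Carlson's theorem (stated in Appendix B), it is the only interpolation of $D_N$ of exponential type less than $\pi$.

Now put $u=\tanh(\xi/2)$ and $r=\tanh(L/2)$, so that $L$ is the hyperbolic distance between the two operators. With $v=\tanh(\xi'/2)$,

$$
\frac{r-u}{1-ru}=\tanh\frac{L-\xi}2,\qquad\frac{\sqrt{du\,dv}}{1-uv}=\frac{\sqrt{d\xi\,d\xi'}}{2\cosh\frac{\xi-\xi'}2}.
$$

Let $T$ be the operator on $L^2(0,L)$ with kernel

$$
T(\xi,\xi')=\frac{\big(\tanh\frac{\xi'}2\big)^{\alpha_1}\big(\tanh\frac{L-\xi'}2\big)^{\alpha_2}}{2\pi\cosh\frac{\xi-\xi'}2}. \tag{4.2}
$$

Integrating over the $v_i$ with Andréief's identity turns (3.5) into a Fredholm series:

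$$
D_\nu=(1-q)^{-\alpha^2}\det\big(1-\sin^2(\pi\alpha)\,T^2\big). \tag{4.3}
$$

At real energies (2.7) therefore becomes

$$
\boxed{\,\mathbf A_2=\mathcal N(\Omega)\int_0^1dr\,r^{1+t}(1-r^2)^{\vec k^2-2}\,\det\big(1+\sinh^2(\pi\omega_2)\,T^2\big).} \tag{4.4}
$$

Replacing the determinant by $1$ gives the approximate amplitude of [1], with its exotic poles at $\vec k^2=1,0,-1,\dots$. To find the true poles we need the behavior at both endpoints.

### 4.2 The closed string channel

Rescale $u_i=ry_i$ and $v_i=ry_i'$ in (3.5), and use Cauchy's determinant formula. This gives

$$
D_\nu=\sum_{m\ge0}q^{m(m+\nu)}E_m(q)=\sum_{m,j\ge0}e_{mj}\,q^{m(m+\nu)+j}, \tag{4.5}
$$

$$
E_m(q)=\frac{(1-q)^{-\alpha^2}}{(m!)^2}\Big(-\frac{\sin^2\pi\alpha}{\pi^2}\Big)^m\int_{[0,1]^{2m}}\frac{\Delta(y)^2\Delta(y')^2\prod_iW(y_i)W(y_i')\,dy_i\,dy'_i}{\prod_{i,j}(1-qy_iy_j')^2}. \tag{4.6}
$$

Here $\Delta$ is the Vandermonde determinant and $W(y)=y^{\alpha_1}(1-y)^\alpha(1-qy)^{-\alpha}$.

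Each $E_m$ is holomorphic in $|q|<1$. The Hadamard bound gives $|q^{m(m-1)}E_m|\le C^m/m!$ on compact subsets of this disk. By Cauchy's estimates the double series in (4.5) converges absolutely for $0<q<1$, and $D_\nu$ is real analytic in $q$ there.

At $q=0$ the integral in (4.6) is the square of a Selberg integral, so

$$
e_{m0}=\Big(\frac{\sinh^2\pi\omega_2}{\pi^2}\Big)^m\ \prod_{j=0}^{m-1}\left[\frac{j!\,\Gamma(1+\alpha_1+j)\,\Gamma(1+\alpha_2+j)}{\Gamma(1+\nu+m+j)}\right]^2. \tag{4.7}
$$

### 4.3 The open string channel

The limit $r\to1$ is harder, since every term of (3.5) contributes to it. Put $\epsilon=1-q$. We introduce holes $h\in\mathbb N$, and particles $\rho$ taking values in the disjoint union of $\mathbb N$ and $\mathbb N-2\alpha$. Their weights, for $n\in\mathbb N$, are

$$
\begin{aligned}
P(n)&=c_n(\alpha)\,\frac{(1+\nu)_n}{n!},\\
P(n-2\alpha)&=-c_n(-\alpha)\,\frac{\Gamma(1+\nu-2\alpha+n)}{\Gamma(1+\nu)\,\Gamma(1-2\alpha+n)},\\
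H(n)&=\frac{\nu\tan\pi\alpha}{2\pi}\,c_n(-\alpha)\,\frac{(1-\nu)_n}{n!},
\end{aligned}
\qquad c_n(\alpha)=\frac{\Gamma(1+\alpha+n)^2}{n!\,\Gamma(1+2\alpha+n)}, \tag{4.8}
$$

where $(a)_n$ is the Pochhammer symbol.

Appendices A and B prove that, throughout the domain of Sec. 4.1 and for all $0<\epsilon<1$,

$$
\boxed{\,D_\nu=I_\nu(\alpha)\sum_{m\ge0}S_m,\quad S_m=\frac1{(m!)^2}\sum_{\rho_i,\,h_i}\left[\det\frac1{\rho_i+h_j+1}\right]^2\prod_{i=1}^mP(\rho_i)H(h_i)\,\epsilon^{\rho_i+h_i+1}\,} \tag{4.9}
$$

with $S_0=1$. The series converges absolutely.

The determinant vanishes unless the particles are distinct and the holes are distinct. A term with $n$ particles on the shifted lattice therefore carries a power $\epsilon^{n(n-2\alpha)+j}$ with $j\in\mathbb N$, and

$$
D_\nu=\sum_{n,j\ge0}d_{nj}\,\epsilon^{n(n-2\alpha)+j}. \tag{4.10}
$$

Each $d_{nj}$ is a finite sum. The leading ones are computed at the end of Appendix B:

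$$
d_{n0}=b_n(\alpha)\,I_{\nu-n}(\alpha-n),\qquad b_n(\alpha)=\prod_{j=0}^{n-1}\frac{j!\,\Gamma(2\alpha-n-j)}{\Gamma(\alpha-j)^2}. \tag{4.11}
$$

In particular $D_\nu\to I_\nu(\alpha)$ as $r\to1$. The determinant in (4.3) thus behaves as $I_\nu(\alpha)\epsilon^{\alpha^2}$, which cancels the singular factor $Z$. The need for such a cancellation was pointed out in [1].

### 4.4 The full amplitude and its poles

Take real energies with $\Omega\ne0$ and $\omega_2\ne0$. Then $D_\nu$ is bounded on $0<q<1$, so (4.4) converges for ${\rm Re}\,t>-2$ and ${\rm Re}\,s>2$. Split the integral at $q=\frac12$, and use (4.5) on one half and (4.10) on the other. With $B_{1/2}(a,b)=\int_0^{1/2}y^{a-1}(1-y)^{b-1}dy$, we find

$$
\begin{aligned}
\mathbf A_2=\frac{\mathcal N(\Omega)}2\Big[&\sum_{m,j}e_{mj}\,B_{1/2}\big(\tfrac t2+1+m(m+\nu)+j,\ \tfrac s2-1\big)\\
+&\sum_{n,j}d_{nj}\,B_{1/2}\big(\tfrac s2-1+n(n-2\alpha)+j,\ \tfrac t2+1\big)\Big].
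\end{aligned} \tag{4.12}
$$

The function $B_{1/2}(a,b)$ is entire in $b$. In $a$ it has only simple poles at nonpositive integers, with residue $1$ at $a=0$. It is $O(2^{-{\rm Re}\,a})$ for ${\rm Re}\,a\ge1$, locally uniformly in $b$. Since (4.5) and (4.10) converge absolutely at $q=\frac12$, (4.12) continues the amplitude meromorphically to all $s$ and $t$. Its poles lie in the following two families.

**• Open string poles.** These come from the second sum and are located at

$$
\vec k^2-(\omega_2-in)^2=1-j,\qquad n,j\in\mathbb N. \tag{4.13}
$$

This is the mass shell of a level $j$ open string with energy $\omega_2-in$. The second closed string has turned into an open string after absorbing $n$ insertions of $e^{X^0}$. The exotic poles at $\vec k^2=1-j$ are absent, except when they happen to coincide with (4.13).

Using (4.11), (2.6) and $\mathcal N(\Omega)=(-2\pi\lambda)^n\mathcal N(\Omega-in)$, we find near the first pole of each tower

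$$
\mathbf A_2\simeq\frac12\,(-2\pi\lambda)^n\,b_n(-i\omega_2)\ \frac1{\vec k^2-(\omega_2-in)^2-1}\ A_{bb}(\omega_1,\omega_2-in). \tag{4.14}
$$

So the amplitude factorizes into a vertex of order $\lambda^n$ that depends only on $\omega_2$, the open string tachyon propagator, and the bulk-boundary amplitude of [1]. None of these residues vanishes, because the zeros of $G$ and the poles of $\Gamma$ are real.

**• Closed string poles.** These come from the first sum and lie at $\frac t2+1+m(m+\nu)+j=0$. Let $\vec K$ be the total spatial momentum. Since $(k_1+k_2)^2=8+2t$, the condition reads

$$
\vec K^2-(\Omega+2im)^2=4(1-j),\qquad m,j\in\mathbb N. \tag{4.15}
$$

This is the mass shell of a level $j$ closed string with energy $\Omega+2im$. The first pole of each tower has residue $\frac12\mathcal N e_{m0}$ in the variable $t/2$, which is nonzero by (4.7).

The tower $m=0$ is the usual one. The others are not predicted by the free OPE of the two vertex operators. They arise because the $m$th term of (3.8) varies on the scale $x\sim r^{-2m}$, so the expansion around $r=0$ does not commute with the time integral.

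At real momenta only the towers $n=0$ and $m=0$ can be reached.

### 4.5 Exchanging the two strings

Suppose we put the second string at the origin instead of the first. The quantities $t$, $\vec k^2$ and $\Omega$ are unchanged. The reflection $\xi\to L-\xi$ shows that $T$ is replaced by a unitarily equivalent operator. The entire effect on (4.4) is therefore the replacement

$$
\sinh^2\pi\omega_2\ \longrightarrow\ \sinh^2\pi\omega_1. \tag{4.16}
$$

If $\omega_1=\pm\omega_2$, nothing changes. For all other real energies the two amplitudes differ. By (4.7), their residues at $\frac t2+2+\nu=0$ differ by

$$
\frac{\mathcal N(\Omega)}{2\pi^2}\,\sinh\pi\Omega\ \sinh\pi(\omega_2-\omega_1)\left[\frac{\Gamma(1-i\omega_1)\Gamma(1-i\omega_2)}{\Gamma(2-i\Omega)}\right]^2\ne0. \tag{4.17}
$$

This settles the question raised in [8,9] of whether the final amplitude is symmetric. It is not: the asymmetry survives the sum over $N$ and both integrations. The warning in [1] that conformal invariance could fail because of the noncompact zero mode (see also [19]) is thus borne out.

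We can also see why the asymmetry is invisible at charge neutrality. The determinant is entire in its coupling constant, and the two couplings in (4.16) differ by a multiple of $\sinh\pi\Omega$. In the difference of the two correlators this factor cancels the poles of $\mathcal N$ at $\nu=0,1,2,\dots$. The residues at those poles, which are the ordinary Coulomb gas correlators, are symmetric.

### 4.6 Checks and comparison with other approaches

At $\nu=0$ the weight $H$ vanishes and $I_0=1$, so $D_0=1$. The pole of $\mathbf A_2$ at $\Omega=0$ is therefore proportional to the amplitude on a static brane, as the early time limit requires.

A check at complex $\nu$ is obtained by continuing the terms of both expansions to $\alpha=-1$. In (4.5) only $m=0,1$ survive. In (4.9) only $S_0$ and the $\rho=0$ part of $S_1$ survive. Both give $D_\nu=(1-q^{1+\nu})/(1-q)$.

Equation (4.4) proves the conjecture in eq. (9) of [8] and identifies the function that appears there. The saddle point sum in [8] diverged at late times for fixed $r$, whereas the exact sum decays by (3.10). The poles listed in [8] are the towers $m=0$ and $n=0$. That analysis assumed ordinary Taylor expansions at both endpoints, which (4.5) and (4.10) show to be incomplete.

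Finally, it was suggested in [1] that the large $N$ term might suffice at high energy. For $|\omega_1|\to\infty$ at fixed $r$ and $\omega_2$ this is true, by the Riemann–Lebesgue lemma and (3.7). By (4.10) the limit is not uniform as $r\to1$, and that is the region which determines the open string poles.

## 5. Discussion

We have summed the matrix model series for any number of closed strings at real energies. The correlators decay at late times, and their time integrals are given by (3.11). For two closed strings, the corrections to the large $N$ term remove its exotic poles and supply open string poles that factorize on the bulk-boundary amplitude.

The asymmetry (4.16) suggests an interpretation, which we have not proved. With the Green's function of [1], $x^0$ is the average of $X^0$ over the boundary as seen from the origin. The operator at the origin thus sets the clock, and $F$ resembles a classical response to the other operator. In the point particle model

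$$
(\partial_0^2+\vec k^2-1+2\pi\lambda e^{x^0})\phi=e^{i\omega_2x^0},
$$

the series solution is the retarded one. Its denominators are $\vec k^2-(\omega_2-in)^2-1$, just as in (4.14), and they do not involve $\omega_1$. We therefore expect that the prescription of [1] computes a retarded amplitude. A time ordered amplitude would then require a separate choice of vacuum.

We have not done the integrals over positions for three or more closed strings, and we have not tested the high energy formula of [8]. Equations (3.11) and (4.4) give exact starting points for both problems.

## Appendix A. The open channel at integer $N$

Let $N\ge1$, $\alpha\ne0$ and $|{\rm Re}\,\alpha|<\frac12$. Put $\beta=\alpha-N+1$ and $\gamma=N-2\alpha$. Neither is an integer.

**• A Wronskian.** Rescaling $\zeta\to r\zeta$ does not change a Toeplitz determinant. With a contour in $1<|\zeta|<1/q$, we therefore have

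$$
D_N=\det\left[\oint\frac{d\zeta}{2\pi i\zeta}\,\zeta^{i-j}(1-q\zeta)^{-\alpha}(1-1/\zeta)^{-\alpha}\right]_{i,j=0}^{N-1}.
$$

Replace $\zeta^i$ by $\zeta^i(1-q\zeta)^{N-1-i}$. This is a triangular row operation with unit diagonal. Since

$$
(\beta)_i\,\zeta^i(1-q\zeta)^{N-1-i-\alpha}=\partial_q^i(1-q\zeta)^{-\beta},
$$

we obtain $D_N=\prod_i(\beta)_i^{-1}\det[\partial_q^i\phi_j]$, where

$$
\phi_j=\sum_{n\ge j}\frac{(\beta)_n(\alpha)_{n-j}}{n!\,(n-j)!}\,q^n=\frac{\Gamma(\alpha-j)}{\Gamma(\alpha)}\,\mathbf F(\beta,\alpha-j;1-j;q). \tag{A.1}
$$

Here $\mathbf F(a,b;c;q)={}_2F_1(a,b;c;q)/\Gamma(c)$.

**• Expansion around $q=1$.** Gauss's connection formula [20], with $\gamma=c-a-b$, is

$$
\frac{\sin\pi\gamma}\pi\,\mathbf F(a,b;c;q)=\frac{\mathbf F(a,b;1-\gamma;\epsilon)}{\Gamma(c-a)\Gamma(c-b)}-\epsilon^\gamma\,\frac{\mathbf F(c-a,c-b;1+\gamma;\epsilon)}{\Gamma(a)\Gamma(b)}.
$$

In (A.1), $c-a-b=N-2\alpha$ for every $j$. Writing out both series gives

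$$
\phi_j=C_j\sum_{\sigma}w(\sigma)\,(\beta+\sigma)_{N-1-j}\,\epsilon^\sigma,\qquad w(\sigma)=\pm\frac{\Gamma(\beta+\sigma)^2}{\Gamma(1+\sigma)\,\Gamma(1-\gamma+\sigma)}. \tag{A.2}
$$

The sum runs over $\mathbb N$, with the plus sign, and over $\gamma+\mathbb N$, with the minus sign. The constant is

$$
C_j=\frac{\pi}{\sin\pi\gamma\ \Gamma(\alpha)\Gamma(1-\alpha)\Gamma(\beta)\Gamma(1-j-\beta)}.
$$

The factor $(\beta+\sigma)_{N-1-j}$ is a monic polynomial in $\sigma$ of degree $N-1-j$. The derivative $\partial_q^i$ brings down $(-\epsilon)^{-i}$ times a monic polynomial of degree $i$. The Cauchy–Binet formula therefore gives

$$
D_N={\rm const}\cdot\sum_{|\Sigma|=N}\Delta(\Sigma)^2\,\epsilon^{-N(N-1)/2}\prod_{\sigma\in\Sigma}w(\sigma)\,\epsilon^\sigma. \tag{A.3}
$$

The sum is over $N$-element subsets of the two lattices. It converges absolutely because $w$ grows at most polynomially.

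The set $\Sigma_0=\{0,\dots,N-1\}$ contributes the power $\epsilon^0$, and every other power has positive real part. The $\Sigma_0$ term therefore equals $\lim_{r\to1}D_N$. By dominated convergence in (2.2) and Selberg's integral, this limit is $I_N(\alpha)$.

**• Particles and holes.** Any $\Sigma$ is obtained from $\Sigma_0$ by removing $m$ points $N-1-h_i$ and adding $m$ points $N+\rho_i$. By Cauchy's formula,

$$
\frac{\Delta(\Sigma)^2}{\Delta(\Sigma_0)^2}=\left[\det\frac1{\rho_i+h_j+1}\right]^2\prod_{i=1}^m\left[\frac{\Gamma(1+N+\rho_i)}{\Gamma(1+\rho_i)\,\Gamma(N-h_i)\,h_i!}\right]^2. \tag{A.4}
$$

Multiply by $\prod_iw(N+\rho_i)/w(N-1-h_i)$. We obtain the summand of (4.9), with

$$
P(\rho)=\pm\frac{\Gamma(1+\alpha+\rho)^2\,\Gamma(1+N+\rho)}{\Gamma(1+2\alpha+\rho)\,\Gamma(1+\rho)^2\,\Gamma(1+N)},\qquad H(h)=\frac{\Gamma(2\alpha-h)\,\Gamma(1+N)}{\Gamma(\alpha-h)^2\,\Gamma(N-h)\,(h!)^2}. \tag{A.5}
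$$

The factors of $\Gamma(1+N)$ cancel between particles and holes. Since $H(h)=0$ for $h\ge N$, the holes may run over all of $\mathbb N$. The reflection formula turns (A.5) into (4.8) with $\nu=N$.

This proves (4.9) for $\nu=N\ge1$. For $\nu=0$, and for $\alpha=0$, both sides equal $1$.

## Appendix B. From integer $N$ to complex $\nu$

Carlson's theorem [21] states that a function which is holomorphic in ${\rm Re}\,\nu\ge0$, is $O(e^{\tau|\nu|})$ with $\tau<\pi$, and vanishes on $\mathbb N$, is identically zero. Our bounds on the full series (4.9) grow too fast for this. We will instead apply the theorem to each order in $\alpha$, at small $\epsilon$.

**• Convergence.** The weights (4.8) are holomorphic in the domain of Sec. 4.1, and $c_n(\pm\alpha)\to1$ as $n\to\infty$. Hence $P$ and $H$ grow at most polynomially in $n$, locally uniformly in $\alpha$ and $\nu$. Also $|\rho+h+1|\ge1-2|{\rm Re}\,\alpha|$. Hadamard's inequality gives

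$$
|S_m|\le\frac1{m!}\left[\frac{e}{(1-2|{\rm Re}\,\alpha|)^2}\sum_\rho|P(\rho)\epsilon^\rho|\sum_h|H(h)\epsilon^{h+1}|\right]^m, \tag{B.1}
$$

even when absolute values are taken term by term. So (4.9) converges absolutely. Its sum is holomorphic in $\alpha$ and $\nu$, and in $\epsilon$ near the interval $(0,1)$.

**• Growth in $\nu$.** Let $|\alpha|\le\frac14$ and ${\rm Re}\,\nu\ge0$. Constants below may depend on $q$, but not on $\alpha$ or $\nu$. We use

$$
|(a)_n|\le(|a|)_n,\qquad\Big|\frac{\Gamma(1+\nu-2\alpha)}{\Gamma(1+\nu)}\Big|\le C(1+|\nu|)^{1/2},\qquad\frac1{|\Gamma(1-2\alpha+n)|}\le\frac{C(n+1)}{n!},
$$

together with $\sum_n(a)_n\epsilon^n/n!=q^{-a}$. These give

$$
\sum_\rho|P(\rho)\epsilon^\rho|\le C(1+|\nu|)^2q^{-|\nu|},\qquad\sum_h|H(h)\epsilon^{h+1}|\le C(1+|\nu|)\,q^{-|\nu|}.
$$

By (B.1),

$$
|S_m|\le\frac1{m!}\big[C(1+|\nu|)^3q^{-2|\nu|}\big]^m. \tag{B.2}
$$

The asymptotic expansion of the Barnes function shows that $I_\nu(\alpha)$ grows like $\nu^{\alpha^2}$, so $|I_\nu(\alpha)|\le C(1+|\nu|)$. From Sec. 4.1 we have $|D_\nu|\le C$.

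**• Order by order in $\alpha$.** Let $R_k(\nu,q)$ be the coefficient of $\alpha^k$ in $D_\nu-I_\nu\sum_mS_m$. Each hole weight contains a factor $\tan\pi\alpha$, so $S_m=O(\alpha^m)$. Only the terms with $m\le k$ contribute to $R_k$.

Apply Cauchy's estimate to those terms on the circle $|\alpha|=\frac14$. By (B.2),

$$
|R_k(\nu,q)|\le C_k\,(1+|\nu|)^{3k+1}\,q^{-2k|\nu|}.
$$

By Appendix A, $R_k$ vanishes for $\nu\in\mathbb N$. Whenever $2k\ln(1/q)<\pi$, Carlson's theorem then shows that $R_k=0$ for all ${\rm Re}\,\nu\ge0$.

This condition holds on an interval of $q$ ending at $1$. Since $R_k$ is real analytic on $0<q<1$, it vanishes for every $q$ in that range. This is true for each $k$, so (4.9) holds near $\alpha=0$. Analytic continuation in $\alpha$ extends it to the whole strip, which completes the proof.

**• The leading coefficients.** With $n$ particles on the shifted lattice, the lowest power of $\epsilon$ arises only from $m=n$, with $\rho_j=j-2\alpha$ and $h_j=j$ for $0\le j<n$. The Cauchy determinant is then

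$$
\prod_{j=0}^{n-1}\frac{(j!)^2\,\Gamma(1-2\alpha+j)}{\Gamma(1-2\alpha+n+j)}.
$$

Using (A.5) with $N$ replaced by $\nu$, we get

$$
\frac{d_{n0}}{I_\nu(\alpha)}=\prod_{j=0}^{n-1}\frac{-\,j!\,\Gamma(1-\alpha+j)^2\,\Gamma(2\alpha-j)\,\Gamma(1+\nu-2\alpha+j)}{\Gamma(\alpha-j)^2\,\Gamma(\nu-j)\,\Gamma(1-2\alpha+n+j)^2}.
$$

On the other hand, the recursion for $G$ gives

$$
\frac{I_{\nu-n}(\alpha-n)}{I_\nu(\alpha)}=\prod_{j=0}^{n-1}\frac{\Gamma(1-\alpha+j)^2\,\Gamma(1+\nu-2\alpha+j)}{\Gamma(\nu-j)\,\Gamma(1-2\alpha+j)\,\Gamma(1-2\alpha+n+j)}.
$$

Divide the first product by the second, and use

$$
\frac{\Gamma(2\alpha-j)\,\Gamma(1-2\alpha+j)}{\Gamma(1-2\alpha+n+j)}=(-1)^n\,\Gamma(2\alpha-n-j).
$$

The signs combine to $(-1)^{n(n+1)}=1$, and we arrive at (4.11).
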